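# Collision-free one-way functions on the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmpalias and Zhang constructed a total computable collision-resistant one-way function on the reals, and left open whether a one-way function can be injective. We construct a total computable collision-resistant one-way function whose restriction to a $\Pi^0_2$ class of measure arbitrarily close to 1 is a one-way bijection onto Cantor space. Exactly the almost everywhere dominating oracles invert it, which is optimal. We also construct one-way permutations and answer a question of Levin on chains of random degrees.

## 1. Introduction

Reals are elements of $2^\omega$, and $\mu$ is the uniform measure. *Random* means Martin-Löf random, and *2-random* means random relative to $\emptyset'$. We write $B\le_{LR}w$ if every $w$-random real is $B$-random.

Let $f$ be a partial computable map on the reals. We use Levin's definitions, as given in [2].

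- $f$ is *random-preserving* if its domain has positive measure and $f(x)$ is random for every random $x$ in its domain.
- An oracle $w$ *inverts* $f$ if some partial $w$-computable $g$ satisfies $\mu\{y\oplus r: f(g(y\oplus r))=y\}>0$.
- $f$ is *one-way* if it is random-preserving and $\emptyset$ does not invert it.
- A *collision* is a pair $x\ne z$ with $f(x)=f(z)$. The map $f$ is *collision-resistant relative to $w$* if, for almost every $r$, the oracle $w\oplus r$ computes no collision. For $w=\emptyset$ we say *collision-resistant*.

### Previous results

Barmpalias and Zhang [1] constructed a total one-way surjection. Their main theorem in [2, Theorem 4.2] gives a total one-way surjection that is collision-resistant and has uncountable fibres. No random $w\not\ge_T\emptyset'$ inverts it or computes a collision.

The strongest form of collision resistance is to have no collisions. The following was known about this case.

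- A total computable injection is never one-way [1].
- Every $w\ge_{LR}\emptyset'$ inverts every random-preserving partial computable injection [2, Theorem 5.3].
- Barmpalias, Wang and Zhang [3, §4] constructed a partial computable injection that is hard to invert in the weaker sense of Gács, which does not require preservation of randomness.

The existence of an injective one-way function is left open in [1, 2, 3]. It is Problem 1.5 in the August 2026 problem list [4].

### New results

Throughout, $B$ is a c.e. set with $B\not\le_{LR}\emptyset$. The main example is $B=\emptyset'$.

**Theorem 1.** Uniformly in a rational $\lambda>1$, there are a total computable $F:2^\omega\to2^\omega$ and a $\Pi^0_2$ class $D$ such that $F$ and $f=F{\restriction}D$ have the following properties.

**(a)** $f$ is a bijection from $D$ onto $2^\omega$ with a $B$-computable inverse. For all Borel $E$,
$$\lambda^{-1}\mu(E)\le\mu(f^{-1}E)\le\mu(F^{-1}E)\le\lambda\mu(E).$$
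In particular $\mu(D)\ge1/\lambda$, and both maps are random-preserving.

**(b)** Every fibre of $F$ is uncountable.

**(c)** For every oracle $w$: $\ w$ inverts $F$ $\iff$ $w$ inverts $f$ $\iff$ $B\le_{LR}w$. In particular, both maps are one-way.

**(d)** $F$ is collision-resistant. No random $w\not\ge_{LR}B$ computes a collision of $F$. For random $w$, the map $F$ is collision-resistant relative to $w$ if and only if $w\not\ge_{LR}B$.

The restriction of a computable map to a $\Pi^0_2$ class is partial computable [3, Proposition 2.1]. So $f$ is an **injective one-way function**.

The map $F$ is a total collision-resistant one-way surjection with uncountable fibres, as in [2]. In addition, it has no collisions at all inside $D$. For $B=\emptyset'$, the oracle threshold $w\ge_T\emptyset'$ of [2] is replaced by $w\ge_{LR}\emptyset'$. This change is unavoidable: by [2, Theorem 5.3], every $w\ge_{LR}\emptyset'$ inverts any map with such a restriction. Combining that theorem with (c) gives an exact characterization.

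**Corollary 2.** An oracle $w$ inverts every random-preserving partial computable injection if and only if $\emptyset'\le_{LR}w$. A single injection defeats all other oracles.

By [5], the oracles $w\ge_{LR}\emptyset'$ are exactly the almost everywhere dominating ones.

We can also make the domain and range coincide.

**Theorem 3.** For every rational $\lambda>1$ there are a $\Pi^0_2$ class $P$ with $\mu(P)\ge1/\lambda$ and a one-way bijection $\varphi:P\to P$ such that
$$\lambda^{-1}\mu(E)\le\mu(\varphi^{-1}E)\le\lambda\mu(E)\qquad\text{for all Borel }E\subseteq P.$$
An oracle $w$ inverts $\varphi$ if and only if $B\le_{LR}w$.

Neither the missing measure nor the distortion in Theorem 3 can be removed.

**Theorem 4.** Let $f$ be a partial computable injection with domain $D$. Suppose that either

1. $\mu(D)=1$, or
2. $f(D)\subseteq D$ and $\mu(f^{-1}E)=\mu(E)$ for all Borel $E\subseteq D$.

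Then $x\le_Tf(x)$ for almost every $x\in D$, and $f$ is not one-way.

For the last result, let $\alpha^{(i)}$ be the real $\alpha$ with the digits at positions divisible by $2^i$ deleted. Let $[\alpha]$ be the Turing ideal generated by the $\alpha^{(i)}$, $i\ge1$.

**Theorem 5.** Every 2-random $y$ begins a chain $y=x_0<_Tx_1<_T\cdots$ of 2-random reals with Turing equivalent jumps, whose ideal contains no $y$-random real. This ideal is not $[\alpha]$ for any random $\alpha$. Every set of measure 1 contains such a chain.

This answers Levin's Problems 1.1(2) and 1.2 in [4] negatively, and Problems 1.3 and 1.4(1) positively. The observation that an injective one-way function would yield a chain with constant jump is from [4].

### The idea and its sources

The shuffle of [1] outputs the input digits at the positions of a c.e. set $A$, in order of enumeration. It becomes injective if the digits outside $A$ are required to have a default value. This restriction appears in [1], where the resulting domain is null.

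We use *biased* digits, with probabilities of a non-default value that are summable outside $A$. The domain then has large measure. An inverter must commit to a digit before knowing whether its position will enter $A$. It can afford only a summable total risk, and this yields an LR-reduction.

The link between summable weights and $\le_{LR}$ comes from Kjos-Hanssen, Miller and Solomon [5]. For collision resistance we adapt the hash of [2]. We choose its values by a measure diagonalization in the spirit of Levin [8] and Stephan [9].

## 2. Tools

Let $K$ denote prefix-free complexity. We use the following published results.

- $B\le_{LR}w$ if and only if $K^w\le K^B+O(1)$ [5].
- A random real computable from a 2-random real is 2-random [6, Theorem 4.3].
- A 2-random real $x$ lies in no null $\Pi^0_2$ class and satisfies $x'\equiv_Tx\oplus\emptyset'$ (see [7]).

We also use the relativized Kraft–Chaitin and van Lambalgen theorems [7].

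A *tree space* $(X,\nu)$ is the set of paths through a computable, computably bounded tree without dead ends, together with an atomless probability measure. We require the measures of cylinders to be positive rationals, computable from the nodes.

**Lemma 6.** Given a tree space $(X,\nu)$ and a rational $\theta>1$, one can uniformly find a homeomorphism $\iota:X\to2^\omega$, computable in both directions, such that
$$\theta^{-1}\nu(E)\le\mu(\iota E)\le\theta\nu(E)\qquad\text{for all Borel }E.$$

*Proof.* We use a back-and-forth construction. We build successively finer finite partitions of $X$ and $2^\omega$ into nonempty clopen cells. The cells are matched in pairs $C\leftrightarrow C'$ with
$$\theta^{-1}<\mu(C')/\nu(C)<\theta.$$
Start with $X\leftrightarrow2^\omega$.

By compactness and atomlessness, in either space the largest measure of a cylinder of length $t$ tends to 0. So a nonempty clopen set can be split into nonempty clopen pieces whose proportions are arbitrarily close to any prescribed positive proportions.

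At step $s$, split each cell $C$ into cylinders of length at least $s$. Search for a matching split of $C'$ that preserves the strict inequalities. One exists by the previous paragraph. Then do the same with the two spaces exchanged.

The diameters of the cells tend to 0 effectively on both sides, so nested matched cells define $\iota$ and its inverse computably. Every clopen set is a union of cells of one partition. Hence the inequalities hold for clopen sets, and by regularity for Borel sets. ∎

**Lemma 7.** There are a computable sequence $(\ell_j)$ of natural numbers and an infinite co-c.e. set $T\le_TB$ with $\sum_{j\in T}2^{-\ell_j}\le1$ such that the following holds. If $R\supseteq T$ is $w$-c.e. and $\sum_{j\in R}2^{-\ell_j}<\infty$, then $B\le_{LR}w$.

*Proof.* Let $U$ be a universal prefix-free oracle machine. Enumerate without repetition all triples of strings $(\rho_j,\sigma_j,\beta_j)$ such that

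- $U$ with oracle $\beta_j$ and input $\rho_j$ halts with output $\sigma_j$ and use exactly $|\beta_j|$, and
- $\{m:\beta_j(m)=1\}\subseteq B$.

Put $\ell_j=|\rho_j|$ and $T=\{j:\beta_j\prec B\}$. Then $T\le_T B$. Also $j\notin T$ exactly when $\beta_j(m)=0$ for some $m\in B$, so $T$ is co-c.e.

The map $j\mapsto\rho_j$ is a bijection from $T$ to the domain of $U^B$. Thus $T$ is infinite and has weight at most 1.

Given $R$, the Kraft–Chaitin theorem gives $K^w(\sigma_j)\le\ell_j+O(1)$ for $j\in R$. Since $R\supseteq T$, we get $K^w\le K^B+O(1)$. ∎

Note that $T\ne\mathbb N$. Otherwise the lemma with $R=\mathbb N$ would give $B\le_{LR}\emptyset$.

## 3. Proof of Theorem 1

Choose a rational $\theta>1$ with $\theta^3\le\lambda$, and an integer $b\ge2$ with $1-2^{1-b}\ge1/\theta$. We construct a map between two tree spaces and then apply Lemma 6. We identify $\mathbb Z_N$ with $\{0,\dots,N-1\}$.

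### 3.1 Positions and weights

Let $\langle\cdot,\cdot\rangle$ be Cantor's pairing bijection, so $\langle k,j\rangle\ge\max(k,j)$. Partition $\mathbb N$ into the *families* $I_k=\{\langle k,j\rangle:j\in\mathbb N\}$. For $n=\langle k,j\rangle$ put
$$N_n=2^{b+k+\ell_j},\qquad p_n=1/N_n\le 1/2.$$

The members of $I_0$ are *roots*. If $n\in I_k$ with $k=1+\langle m,d\rangle$, then $n$ has *parent* $\pi(n)=m$ and *label* $d(n)=d$. Note that $\pi(n)<n$.

Define the set $H$ of *hidden* positions recursively: $n=\langle k,j\rangle$ is in $H$ if $j\in T$ and either $n$ is a root or $\pi(n)\in H$. Then $H\le_TB$, and $H$ is closed under taking parents. Moreover
$$\sum_{n\in H}p_n\le2^{1-b},\qquad\text{so}\qquad \kappa:=\prod_{n\in H}(1-p_n)\in[1/\theta,\,1).\tag{1}$$

The complement $A=\mathbb N\setminus H$ is c.e., and it is infinite because $T\ne\mathbb N$. Fix a computable enumeration $(a_i)$ of $A$ without repetition.

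Call $I_k$ *live* if $k=0$ or the common parent of its members is in $H$. In a live family, $\langle k,j\rangle\in H$ if and only if $j\in T$.

Both hardness proofs use the following criterion.

**Lemma 8.** Suppose $I_k$ is live, $t:I_k\to\mathbb N$ is $w$-computable, and
$$\sum_{i\,:\ a_i\in I_k,\ t(a_i)\le i}p_{a_i}<\infty.$$
Then $B\le_{LR}w$.

*Proof.* The set $R=\{n\in I_k: n\ne a_i\text{ for all }i<t(n)\}$ is $w$-computable and contains $H\cap I_k$. If $a_i\in R$, then $t(a_i)\le i$. So $\sum_{n\in R}p_n<\infty$, by the hypothesis and (1). Apply Lemma 7 to $\{j:\langle k,j\rangle\in R\}$. ∎

### 3.2 The hash values

**Lemma 9.** There is a computable sequence $c_i\in\mathbb Z_{N_{a_i}}$ with the following property. Suppose $I_k$ is live, and a random $w$ computes a function $\psi$ on $I_k$ with $\psi(n)\in\mathbb Z_{N_n}$ and
$$\psi(a_i)\ne c_i\quad\text{whenever }a_i\in I_k.$$
Then $B\le_{LR}w$.

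*Proof.* Let $(\Phi_e)$ list the Turing functionals, and let $\Phi$ be a functional with $\Phi^{0^e1w}=\Phi_e^w$. We define $c_i$ and clopen sets $Q_i$ by recursion. For $c\in\mathbb Z_{N_{a_i}}$ let
$$V_{i,c}=\Big\{r\notin\bigcup_{l<i}Q_l:\ \Phi^r(a_i)\text{ halts within }i\text{ steps with value }c\Big\}.$$
Let $c_i$ be the least $c$ maximizing $\mu(V_{i,c})$. Put $Q_i=V_{i,c_i}$ and $V_i=\bigcup_cV_{i,c}$.

The sets $Q_i$ are pairwise disjoint, and $p_{a_i}\mu(V_i)\le\mu(Q_i)$. So the function
$$s(r)=\sum_i p_{a_i}\mathbf 1_{V_i}(r)$$
has integral at most 1. The sets $\{r:s(r)>2^m\}$ therefore form a Martin-Löf test, and $s(r)<\infty$ for every random $r$.

Given $w$ and $\psi$, choose $r=0^e1w$ such that $\Phi^r$ equals $\psi$ on $I_k$ and diverges elsewhere. Then $r$ is random and belongs to no $Q_i$.

For $n\in I_k$, let $t(n)$ be the halting time of $\Phi^r(n)$. If $a_i\in I_k$ and $t(a_i)\le i$, then $r\in V_i$. So the sum in Lemma 8 is at most $s(r)$, which is finite. ∎

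### 3.3 The map

Give $\Omega=\prod_n\mathbb Z_{N_n}$ and $Y=\prod_i\mathbb Z_{N_{a_i}}$ their uniform product measures. Write $\eta$ for the measure on $Y$.

For $\xi\in\Omega$, define a masked sequence $\xi^*$ recursively, using a new symbol $*$:
$$\xi^*(n)=\begin{cases}*&\text{if }\xi(n)\ne0,\text{ and }n\text{ is a root or }\xi^*(\pi(n))=*,\\ \xi(n)&\text{otherwise.}\end{cases}\tag{2}$$
Put $\Theta(\xi)=(x,u)$, where $x=\xi^*$ and $u(i)=\xi(a_i)$. Let $X=\Theta(\Omega)$, and let $\nu$ be the image measure.

Regard $(x,u)$ as the sequence of pairs $(x(n),u(n))$. Each finite prefix is a computable function of a computable finite set of coordinates of $\xi$. The set $X$ is compact. The measure $\nu$ is atomless because $u$ is uniformly distributed in $Y$. Thus $(X,\nu)$ and $(Y,\eta)$ are tree spaces.

Rule (2) gives three facts, for $(x,u)\in X$ and $\xi\in\Omega$.

- **(M1)** $x(a_i)\in\{*,u(i)\}$, and $x(a_i)=0$ if and only if $u(i)=0$.
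- **(M2)** If $x(\pi(n))\ne*$, then $x(n)\ne*$.
- **(M3)** If $R$ is closed under taking parents, then $\xi^*$ is constantly $*$ on $R$ if and only if $\xi$ has no zero on $R$.

Define the hash
$$h_i(x)=\begin{cases}c_i&\text{if }a_i\text{ is not a root and }x(\pi(a_i))=d(a_i),\\0&\text{otherwise.}\end{cases}$$
Define $G:X\to Y$ and $D_0\subseteq X$ by
$$G(x,u)(i)=u(i)+h_i(x)\pmod{N_{a_i}},$$
$$D_0=\{(x,u)\in X:\ x(n)=*\text{ for all }n\in H\}.$$
The map $G$ is total computable. The class $D_0$ is $\Pi^0_2$, since its condition is $\forall n\,(x(n)=*\ \vee\ n\in A)$.

**Lemma 10.**

1. If $R\supseteq H$, then each $(x,u)\in X$ is uniformly computable from $R$, $x{\restriction}R$ and $G(x,u)$.
2. $G{\restriction}D_0$ is a bijection onto $Y$ with a $B$-computable inverse.
3. For Borel $E\subseteq Y$, we have $\nu(G^{-1}E)=\eta(E)$ and $\nu(D_0\cap G^{-1}E)=\kappa\,\eta(E)$.
4. Every fibre of $G$ is uncountable.

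*Proof.* For part 1, let $y=G(x,u)$. We recover $x(n)$ by recursion on $n$. If $n\in R$, it is given. Otherwise find $i$ with $n=a_i$. The value $h_i(x)$ depends only on coordinates of $x$ below $n$. So we know $u(i)=y(i)-h_i(x)$, and (2) gives $x(n)$. Once $x$ is known, the same formula gives all of $u$.

For the other parts, define $\tilde\xi\in\Omega$ by
$$\tilde\xi(n)=\xi(n)\quad(n\in H),\qquad\tilde\xi(a_i)=\xi(a_i)+h_i(\xi^*).$$
Each coordinate is translated by a function of earlier coordinates. So $\xi\mapsto\tilde\xi$ permutes the prefixes of each length, and is a measure-preserving bijection of $\Omega$. Equivalently,
$$\xi\longmapsto\big(G(\Theta\xi),\ \xi{\restriction}H\big)\tag{3}$$
is a measure-preserving bijection from $\Omega$ onto $Y\times\prod_{n\in H}\mathbb Z_{N_n}$.

By (M3), $\Theta\xi\in D_0$ exactly when $\xi{\restriction}H$ has no zero, an event of probability $\kappa$. With (3), this proves part 3 and the surjectivity in part 2. Part 1 with $R=H$ gives the rest of part 2.

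For part 4, fix $y$ and a root $m\in H$. By (3), we may prescribe $\xi{\restriction}H$ freely while keeping $G(\Theta\xi)=y$. Take $\xi(m)=0$. Then $\xi^*(n)=\xi(n)$ for each of the infinitely many children $n\in H$ of $m$. Varying these values gives continuum many points of $G^{-1}(y)$. ∎

### 3.4 The oracles that invert the map

**Lemma 11.** Let $g$ be a partial $w$-computable map from $Y\times2^\omega$ to $X$. If $L=\{(y,r):G(g(y,r))=y\}$ has positive measure, then $B\le_{LR}w$.

*Proof.* For a root $n$, define the *guess at $n$* as follows. Run the machine for $g$ on $(y,r)$ until it produces the coordinate $x(n)$. Guess "zero" if $x(n)=0$, and "nonzero" otherwise.

If $a_i$ is a root, then $h_i=0$. So by (M1), for $(y,r)\in L$ the guess at $a_i$ correctly states whether $y(i)=0$.

By the Lebesgue density theorem, there is a cylinder in which $L$ has relative measure greater than $3/4$. Say it fixes the first $s$ coordinates of $y$ and of $r$. Let $\Pr$ be the product measure conditioned on this cylinder.

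For each root $n$, use $w$ to find $t(n)\ge s$ such that the following event $E_n$ has $\Pr(E_n)>1/2$:

> The guess at $n$ is produced within $t(n)$ steps, reading only coordinates of $y$ and $r$ below $t(n)$.

The search ends because the guess is defined throughout $L$.

Let $J=\{i:a_i\text{ is a root and }t(a_i)\le i\}$. For $i\in J$, let $W_i$ be the part of $E_{a_i}$ on which the guess at $a_i$ is wrong about $y(i)$. Then $W_i\cap L=\emptyset$. Put
$$S_i=E_{a_i}\setminus\bigcup_{l\in J,\ l<i}W_l.$$
Since $S_i\supseteq E_{a_i}\cap L$, we have $\Pr(S_i)>1/4$.

The event $S_i$, and the guess at $a_i$ on this event, depend only on $r$ and $y(0),\dots,y(i-1)$. Since $i\ge s$, the coordinate $y(i)$ is uniform and independent of these under $\Pr$. The guess "nonzero" is therefore wrong with conditional probability $p_{a_i}$. The guess "zero" is wrong with conditional probability $1-p_{a_i}\ge p_{a_i}$. Hence
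$$\Pr(S_i\cap W_i)\ge p_{a_i}/4.$$
The events $S_i\cap W_i$ are pairwise disjoint, so $\sum_{i\in J}p_{a_i}\le4$. Apply Lemma 8 with $k=0$. ∎

**Lemma 12.** If $B\le_{LR}w$, then some partial $w$-computable map agrees with $(G{\restriction}D_0)^{-1}$ on a closed set $L\subseteq Y$ of positive measure.

*Proof.* By (1) and the Kraft–Chaitin theorem relative to $B$, we have $K^B(n)\le\log_2N_n+O(1)$ for $n\in H$. Since $K^w\le K^B+O(1)$, there is a constant $c$ such that the $w$-c.e. set
$$R_0=\{n:K^w(n)\le\log_2N_n+c\}$$
contains $H$. By Kraft's inequality, $\sum_{n\in R_0}p_n\le2^c$.

Enumerate $R_0$ and $A$ in parallel, and let $R_1$ consist of the numbers that appear first in $R_0$. Since $R_0\cup A=\mathbb N$, the set $R_1$ is $w$-computable, and it contains $H$. Let $R$ consist of those $n\in R_1$ all of whose ancestors lie in $R_1$. Then $R$ is $w$-computable and closed under taking parents, and $H\subseteq R\subseteq R_0$.

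By (M3), the compact set
$$D_R=\{(x,u)\in X:x(n)=*\text{ for all }n\in R\}\subseteq D_0$$
has measure $\prod_{n\in R}(1-p_n)>0$. By Lemma 10(1), a single $w$-computable procedure recovers each point of $D_R$ from its image. Take $L=G(D_R)$. By Lemma 10(3), $\eta(L)\ge\nu(D_R)>0$. ∎

### 3.5 Collisions

**Lemma 13.** If a random $w$ computes a collision of $G$, then $B\le_{LR}w$.

*Proof.* Let $(x,u)\ne(z,v)$ be $w$-computable points of $X$ with the same image. By Lemma 10(1), $x(m)\ne z(m)$ for some $m\in H$. By symmetry we may assume $z(m)=d\ne*$.

The family $I_k$ with $k=1+\langle m,d\rangle$ is live. By (M2), $z(n)\ne*$ for all $n\in I_k$. For $n\in I_k$ define
$$e(n)=\begin{cases}1&\text{if }x(n)=0,\\0&\text{otherwise,}\end{cases}\qquad\psi(n)=e(n)-z(n)\pmod{N_n}.$$
Then $\psi\le_Tw$.

Suppose $n=a_i\in I_k$. Then $h_i(z)=c_i$ and $h_i(x)=0$, and $v(i)=z(n)$ by (M1). Equality of the images gives
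$$c_i=u(i)-z(n)\pmod{N_n}.$$
By (M1), $u(i)\ne e(n)$. Hence $\psi(n)\ne c_i$, and Lemma 9 applies. ∎

### 3.6 Completion of the proof

Apply Lemma 6 with parameter $\theta$ to get $\iota_X:X\to2^\omega$ and $\iota_Y:Y\to2^\omega$. Put
$$F=\iota_Y\circ G\circ\iota_X^{-1},\qquad D=\iota_X(D_0).$$
The construction is uniform in $\lambda$. The two homeomorphisms are computable and preserve null sets in both directions, so Lemmas 10–13 transfer to $F$ and $f$.

**(a) and (b).** These follow from Lemma 10, since $\kappa\theta^{-2}\ge\lambda^{-1}$ and $\theta^2\le\lambda$. The upper bound on measures shows that $F$ pulls Martin-Löf tests back to Martin-Löf tests, after a shift of indices. So $F$ and $f$ preserve randomness.

**(c).** An oracle that inverts $f$ also inverts $F$. The other two implications are Lemmas 11 and 12.

**(d).** Lemma 13 shows that no random $w\not\ge_{LR}B$ computes a collision.

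Now let $w\not\ge_{LR}B$ be either computable or random. Suppose that $w\oplus r$ computes a collision for a set of $r$ of positive measure. For almost all $r$, the real $w\oplus r$ has random Turing degree, by van Lambalgen's theorem. So Lemmas 13 and 12 show that, for a set of $r$ of positive measure, some $(w\oplus r)$-computable map inverts $F$ on a set of positive measure.

By countable additivity, one oracle machine does this for a set of $r$ of positive measure. By Fubini's theorem, $w$ inverts $F$, contradicting (c). So $F$ is collision-resistant relative to $w$. This includes $w=\emptyset$.

Conversely, suppose $B\le_{LR}w$, and let $g$ and $L$ be the map and set given by Lemma 12. The set $G^{-1}(L)\setminus D_0$ has measure $(1-\kappa)\eta(L)>0$. Each point $q$ of it gives a collision $(q,g(G(q)))$, computable from $w\oplus q$. So $F$ is not collision-resistant relative to $w$. ∎

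## 4. Proof of Theorem 3

Choose a rational $\theta>1$ with $\theta^4\le\lambda$. Choose a computable family of rationals $\lambda_j>1$, $j\in\mathbb Z$, with $\prod_j\lambda_j\le\theta$. Let $F_j$, $f_j$ and $D_j$ be given by Theorem 1 for $\lambda_j$.

Let $Z=\mathbb Z\times(2^\omega)^{\mathbb Z}$. Define a probability measure $\nu$ on $Z$ by giving the slice with first coordinate $j$ the uniform product measure, scaled by $\frac{\theta-1}{\theta+1}\theta^{-|j|}$. Put
$$\Psi(j,x)=(j+1,\bar x),\qquad\text{where }\bar x_j=F_j(x_j)\text{ and }\bar x_i=x_i\text{ for }i\ne j,$$
$$P_0=\{(j,x):x_i\in D_i\text{ for all }i\ge j\}.$$

The class $P_0$ is $\Pi^0_2$, and $\nu(P_0)\ge\prod_i\lambda_i^{-1}\ge1/\theta$. Since $f_j:D_j\to2^\omega$ is a bijection, $\Psi$ maps slice $j$ of $P_0$ bijectively onto slice $j+1$ of $P_0$. So $\Psi$ permutes $P_0$.

By Theorem 1(a) and Fubini's theorem, this permutation distorts $\nu$ by a factor of at most $\theta^2$ in either direction. For the same reason, $\nu(\Psi^{-1}E)\le\theta^2\nu(E)$ for every Borel $E\subseteq Z$.

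Identify the slices computably with the cylinders above the strings $0^k1$, interleaving the columns $x_i$. Then $Z$ becomes $2^\omega\setminus\{0^\omega\}$, and $(2^\omega,\nu)$ is a tree space. Take $\iota$ from Lemma 6 with parameter $\theta$. Put $P=\iota(P_0)$ and $\varphi=\iota\Psi\iota^{-1}{\restriction}P$.

Then $\mu(P)\ge\theta^{-2}$, and $\varphi$ has distortion at most $\theta^4$. The map $\iota\Psi\iota^{-1}$ is computable on an effectively open set, and its preimages increase measure by a bounded factor. So it pulls back Martin-Löf tests, and $\varphi$ is random-preserving.

Suppose $w$ inverts $\varphi$. Then it inverts $\Psi{\restriction}P_0$ with positive probability on some slice $j+1$. Given $y$, put $y$ in column $j$, fill the other columns with random bits, run this inverter, and return column $j$ of its output. This inverts $f_j$ with positive probability, so $B\le_{LR}w$.

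Conversely, if $B\le_{LR}w$, apply a $w$-computable inverter of $f_0$ to column 0. This inverts $\Psi{\restriction}P_0$ with positive probability on slice 1. ∎

## 5. Proof of Theorem 4

Fix a machine for $f$. For a clopen set $S$, let $M(S)$ be the effectively open set of inputs on which the machine prints a string whose cylinder lies in $S$. For $x\in D$, we have $x\in M(S)$ if and only if $f(x)\in S$.

A *$k$-table* is a pair $(C,S)$ of clopen sets with
$$C\subseteq\big(\{x:x(k)=1\}\cap M(S)\big)\cup\big(\{x:x(k)=0\}\cap M(2^\omega\setminus S)\big).\tag{4}$$
By compactness, the $k$-tables are uniformly c.e. For $x\in C\cap D$, a table recovers bit $k$ from the image: $x(k)=\mathbf 1_S(f(x))$.

*Claim: for all $k$ and $\delta>0$ there is a $k$-table with $\mu(C\triangle D)<\delta$.*

Take $Q\subseteq D\subseteq O$ with $Q$ compact, $O$ open and $\mu(O\setminus Q)<\delta$. By injectivity, $f(Q\cap\{x:x(k)=1\})$ and $f(Q\cap\{x:x(k)=0\})$ are disjoint compact sets. Choose a clopen $S$ containing the first and missing the second. The right side of (4), intersected with $O$, is an open set containing $Q$. So it contains a clopen $C\supseteq Q$, which proves the claim.

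In each case we now give a procedure, uniform in $k$, that guesses $x(k)$ from $f(x)$. It halts for almost all $x\in D$ and errs on a set of measure at most $2^{-k}$.

**Case 1.** Search for a $k$-table with $\mu(C)>1-2^{-k}$ and use it.

**Case 2.** Enumerate all triples $(C,S,\delta)$ such that $(C,S)$ is a $k$-table, $\delta$ is rational, and
$$\mu(C\setminus M(C))<\delta.\tag{5}$$
This is a c.e. condition. It holds whenever $\mu(C\triangle D)<\delta$, because
$$C\setminus M(C)\subseteq(C\setminus D)\cup f^{-1}(D\setminus C).$$
The sets $f^{-1}(C)$ and $C\cap D$ are subsets of $D$ of equal measure. So (5) implies
$$\mu(f^{-1}(C)\setminus C)=\mu\big((C\cap D)\setminus f^{-1}(C)\big)<\delta.\tag{6}$$

Go through the enumeration, and *accept* a triple if $\delta\le2^{-k}\mu(C\setminus W)$, where $W$ is the union of the previously accepted sets $C$. The accepted values of $\delta$ sum to at most $2^{-k}$.

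The union $W_\infty$ of all accepted sets covers almost all of $D$. To see this, suppose $a=\mu(D\setminus W_\infty)>0$. Take a positive rational $\delta<2^{-k-1}a$ and a table with $\mu(C\triangle D)<\delta$. Then $\mu(C\setminus W_\infty)>a/2$, so this triple is accepted. But then $C\subseteq W_\infty$, a contradiction.

Given $y=f(x)$, find the first accepted triple with $y\in C$ and guess $\mathbf 1_S(y)$. Since $f$ preserves measure, this halts for almost all $x\in D$. It can err only if $x\in f^{-1}(C)\setminus C$ for an accepted $C$. By (6), these $x$ form a set of measure at most $2^{-k}$.

**Conclusion.** In both cases, by the Borel–Cantelli lemma, for almost every $x\in D$ all guesses are defined and only finitely many are wrong. So $x\le_Tf(x)$.

If $f$ is random-preserving, choose a 2-random $x\in D$ and a partial computable $g$ with $g(f(x))=x$. Then $f(x)$ is random and computable from $x$, so it is 2-random. It lies in the $\Pi^0_2$ class $\{y:f(g(y))=y\}$, which therefore has positive measure. So $f$ is not one-way. ∎

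## 6. Proof of Theorem 5

Take $f$ from Theorem 1 with $B=\emptyset'$ and $\lambda=2$, and let $q:2^\omega\to D$ be its inverse. The map $q$ is total and $\emptyset'$-computable. By (a), $\mu(q^{-1}V)\le2\mu(V)$ for Borel $V$. Hence $q$ preserves 2-randomness, and preimages of null sets under $q$ are null.

For a 2-random $y$, put $x_k=q^k(y)$. All these reals are 2-random, and $x_k=F(x_{k+1})\le_Tx_{k+1}$.

For each partial computable $g$, the $\Pi^0_2$ class $\{z:F(g(z))=z\}$ is null by (c), so it omits $x_k$. Thus $x_{k+1}\not\le_Tx_k$. Also $y\le_Tx_k\le_Ty\oplus\emptyset'$, so
$$x_k'\equiv_Tx_k\oplus\emptyset'\equiv_Ty\oplus\emptyset'\equiv_Ty'.$$

Suppose some $z\le_Tx_k$ is $y$-random. Then $y\oplus z$ is random and computable from $x_k$, so it is 2-random. By van Lambalgen's theorem, $z$ is $(y\oplus\emptyset')$-random. This contradicts $z\le_Ty\oplus\emptyset'$. So the ideal generated by the chain contains no $y$-random real.

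Suppose this ideal equals $[\alpha]$ for a random $\alpha$. Then $y\le_T\alpha^{(i)}$ for some $i$. The digits of $\alpha$ at positions congruent to $2^i$ modulo $2^{i+1}$ form a real in $[\alpha]$. By van Lambalgen's theorem this real is $\alpha^{(i)}$-random, hence $y$-random. This is a contradiction.

Finally, let $E$ have measure 1. Each set $\{y:q^k(y)\in E\}$ has measure 1. So for almost every $y$, the whole chain lies in $E$. ∎
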